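\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0
  \hbox to 0pt{\hss$#1\mid$\hss}%
  \lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\ind}{\mathop{\mathpalette\Ind{}}}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\bdd}{bdd}
\DeclareMathOperator{\Cb}{Cb}
\newcommand{\fP}{\mathfrak{P}}

\title[Supersimplicity of lovely pairs]{A short proof of supersimplicity for lovely pairs of cats}
\author{Claude}
\date{Autonomous unpublished manuscript}

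\begin{document}

\begin{abstract}
  We give a short proof of Ben-Yaacov's theorem that the theory of lovely
  pairs of a supersimple Hausdorff cat is supersimple.
  The parameters are approximated before supersimplicity is applied over
  them, so that only ordinary independence is needed.
\end{abstract}

\maketitle

\section*{Introduction}

In a supersimple first order theory, each finite tuple is independent from
any given set over a finite part of that set.
Metric structures seldom have this property.
If $(v_n)_{n\geq 1}$ is an orthonormal sequence in a Hilbert space, then the
vector $\sum 2^{-n}v_n$ depends on every one of the $v_n$, although each of
its partial sums depends on only finitely many.
Ben-Yaacov \cite{BY05} accordingly called a Hausdorff compact abstract
theory, or cat, \emph{supersimple} if the first order condition can always be
met after moving the tuple by an arbitrarily small distance.

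Poizat's beautiful pairs of models of a stable theory \cite{Poi} were
generalised to lovely pairs of models of a simple theory by Ben-Yaacov, Pillay
and Vassiliev \cite{BPV}.
In \cite{BY04}, Ben-Yaacov associated with every thick simple cat $T$ a cat
$T^\fP$ of lovely pairs $(M,P)$.
Both \cite{BPV} and \cite{BY04} show that supersimplicity in the exact sense
passes from $T$ to its pairs.
The corresponding statement for the metric notion is the main theorem of
\cite{BY06}, and is Theorem~\ref{thm:main} below.

The natural argument has two steps.
Given $a$ and $B$, one first finds finite sets $F \subseteq B$ and
$X \subseteq P$ such that $a \ind_{FX} BP$.
One then enlarges $F$ until $X$ is independent from $B$ over $F$ in the sense
of the pair.
In the metric setting, each step moves the tuple to which it is applied.
We are allowed to move $a$, but moving $X$ may destroy the independence
obtained in the first step.
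The solution in \cite{BY06}, which is the only one we know of, is to show that
the first step tolerates a small error in $X$.
This takes a notion of independence over ``virtual tuples'', a partial
calculus for that notion, a stronger characterisation of supersimplicity, and
a lemma translating approximate dividing from $T^\fP$ to $T$.

\medskip\noindent
Here we take the two steps in the opposite order.
Before $X$ is known, we approximate the relevant part of $P$ by a set $D$ in
which \emph{every} finite subset already satisfies the conclusion of the
second step, exactly.
Independence does not distinguish a set from its metric closure, so the first
step can be carried out with $D$ in place of $P$.
The set $X \subseteq D$ which it produces then never has to be moved.
We construct $D$ in Section~\ref{sec:SS} and prove the theorem in
Section~\ref{sec:pairs}, using none of the results of \cite{BY06}.

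The two-step scheme goes back to the first order case \cite{BPV}, and the use
of Morley sequences to represent canonical bases over $P$ is taken from
\cite{BY04}.
The induction in Lemma~\ref{lem:dense} is the familiar one which passes from
single elements to finite tuples.
Replacing an element by a sequence of better behaved approximations is also a
common device in metric model theory, for instance in the study of
approximately saturated models \cite{BU}.
Our contribution is the observation that doing so in advance removes the
obstacle described above.

The stronger characterisation of supersimplicity has an interest of its own,
so we prove it in an appendix.
The argument there is Ben-Yaacov's, shortened, and the rest of the paper does
not depend on it.

\medskip\noindent
Hausdorff cats are thick, so when they are simple the usual calculus of
independence is available, including for hyperimaginaries
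\cite{BY03a,BY03b}.
We use it freely.
Unless they are introduced as hyperimaginaries, sets and tuples consist of
real elements, and all of them other than $P$ are small.
Juxtaposition denotes union.

\section{Supersimplicity}
\label{sec:SS}

\begin{conv}
  Throughout, $T$ is a Hausdorff cat with a fixed definable metric $d$ on each
  sort.
  Finite tuples carry the maximum metric.
\end{conv}

By \cite{BY05} such metrics exist, possibly after passing to a many-sorted
presentation, and they are unique up to uniform equivalence.
The number of sorts plays no role below.
Since automorphisms are isometries, the metric closure $\overline D$ of a set
$D$ is contained in $\dcl(D)$.

For a finite tuple $a$ and a real $\varepsilon > 0$, the partial type
$\tp(a^\varepsilon/A)$ says that $x$ lies within distance $\varepsilon$ of
some realisation of $\tp(a/A)$.

\begin{dfn}[\cite{BY05}]
  \label{dfn:SS}
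  The cat $T$ is \emph{supersimple} if, whenever $a$ is a finite tuple,
  $\varepsilon > 0$ and $A$ is a set, $\tp(a^\varepsilon/A)$ does not divide
  over some finite subset of $A$.
\end{dfn}

Such a cat is simple: by compactness, $\tp(a/A)$ does not divide over the
union of the finite sets obtained for $\varepsilon = 1/n$, $n \geq 1$.

\begin{dfn}
  A tuple $a$ is \emph{finitely based} on $A$ if $a \ind_{A_0} A$ for some
  finite $A_0 \subseteq A$.
  The same independence then holds over every larger subset of $A$.
\end{dfn}

\begin{rmk}
  \label{rmk:SS}
  A simple $T$ is supersimple if and only if for all $a$, $\varepsilon$ and
  $A$ as above, some $a'$ with $d(a,a') \leq \varepsilon$ is finitely based on
  $A$.
  Indeed, such an $a'$ realises $\tp(a^\varepsilon/A)$.
  Conversely, if $\tp(a^\varepsilon/A)$ does not divide over $A_0$, then it
  has a realisation independent from $A$ over $A_0$, and an automorphism
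  fixing $A$ brings this realisation within $\varepsilon$ of $a$.
\end{rmk}

\begin{lem}
  \label{lem:dense}
  Assume that $T$ is supersimple, and let $A$ and $C$ be sets.
  Then there is a set $D$ such that $C \subseteq \overline D$ and every finite
  subset of $D$ is finitely based on $A$.
\end{lem}
\begin{proof}
  Enumerate $C \times \omega$ as
  $\bigl((c_\alpha,n_\alpha) : \alpha < \lambda\bigr)$.
  Using Remark~\ref{rmk:SS}, choose elements $u_\alpha$ recursively so that
  $d(u_\alpha,c_\alpha) \leq 2^{-n_\alpha}$ and $u_\alpha$ is finitely based
  on $Au_{<\alpha}$.
  Let $D = u_{<\lambda}$, so $C \subseteq \overline D$.

  We show by induction on $\beta \leq \lambda$ that every finite
  $X \subseteq u_{<\beta}$ is finitely based on $A$.
  Only the case $\beta = \alpha+1$ needs an argument.
  Choose finite sets $A_0 \subseteq A$ and $Y \subseteq u_{<\alpha}$ such that
  $u_\alpha \ind_{A_0Y} Au_{<\alpha}$ and $X \subseteq Yu_\alpha$.
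  By the induction hypothesis we may enlarge $A_0$ so that $Y \ind_{A_0} A$.
  Transitivity gives $Yu_\alpha \ind_{A_0} A$.
\end{proof}

\section{Lovely pairs}
\label{sec:pairs}

\begin{conv}
  In this section $T$ is simple, and we work in a universal domain $(U,P)$ for
  a completion of $T^\fP$.
  Types in the pair are written $\tp^\fP$.
  All other notation refers to $T$, and is evaluated in a larger universal
  domain of $T$ when $P$ occurs as a set of parameters.
\end{conv}

We need the following standard properties of canonical bases; see \cite{HKP},
and \cite{BY03a,BY03b} for cats.

\begin{fct}
  \label{fct:Cb}
  Let $N$ be a $|T|^+$-saturated model of $T$ and $b$ a tuple.
  The hyperimaginary $\Cb(b/N)$ belongs to $\dcl(N)$, and to the definable
  closure of any infinite Morley sequence in $\tp(b/N)$.
  It is unchanged on passing to a non-dividing extension of $\tp(b/N)$ over a
  larger such model.
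  For $Z \subseteq \bdd(N)$, we have $b \ind_Z N$ if and only if
  $\Cb(b/N) \in \bdd(Z)$.
\end{fct}

As usual we write $A^c = \Cb(A/P)$.
Thus $A \ind_{A^c} P$, and $F \subseteq B$ implies $F^c \in \bdd(B^c)$.

What we use about $T^\fP$ is collected in the next statement.
Items (i) and (ii) hold because $(U,P)$ is a lovely pair.
Item (iii) is the characterisation of independence from
\cite[Proposition~7.3]{BPV}, which was extended to cats in
\cite[Section~3]{BY04}.
These three items hold for any thick simple cat and involve neither a metric
nor supersimplicity.

\begin{fct}[\cite{BY04}]
  \label{fct:pairs}
  The cat $T^\fP$ is simple and Hausdorff.
  Moreover:
  \begin{enumerate}
  \item Every $T$-type over a small subset of $P$ is realised in $P$.
  \item Every $T$-type over a small set $A \subseteq U$ has a realisation
    $b$ in $U$ with $b \ind_A P$.
  \item For $F \subseteq B$, the type $\tp^\fP(a/B)$ does not divide over $F$
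    if and only if
    \[
      a \ind_{FP} B \qquad\text{and}\qquad (aF)^c \ind_{F^c} B^c.
    \]
  \end{enumerate}
\end{fct}

Since $T^\fP$ expands $T$, the metric $d$ serves for $T^\fP$ as well.

We would like to apply Lemma~\ref{lem:dense} with $B^c$ in place of $A$.
As $B^c$ is a hyperimaginary, we apply it to a Morley sequence instead.

\begin{lem}
  \label{lem:denseP}
  Assume that $T$ is supersimple, and let $B \subseteq U$ and $C \subseteq P$.
  Then there is $D \subseteq P$ with $C \subseteq \overline D$ such that, for
  each finite $X \subseteq D$, we have $X \ind_{F^c} B^c$ for all large enough
  finite $F \subseteq B$.
\end{lem}
\begin{proof}
  By local character and Fact~\ref{fct:pairs}(i), we can find inside $P$ a
  small $|T|^+$-saturated model $N$ with $B \ind_N P$, and a Morley sequence
  $(B_j : j < \omega)$ in $\tp(B/N)$.
  For $F \subseteq B$, let $F_j$ be the copy of $F$ in $B_j$.
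  We have $F^c = \Cb(F/N)$, so $F_j \ind_{F^c} N$ for every $j$.
  As the $F_j$ are independent over $N$, it follows that
  $F_{<\omega} \ind_{F^c} N$, and in particular
  \begin{equation}
    \label{eq:Morley}
    F_{<\omega} \ind_{F^c} B^c.
  \end{equation}

  Let $D$ be given by Lemma~\ref{lem:dense} for $A = B_{<\omega}$ and $C$.
  Only $\tp(D/CB_{<\omega})$ matters, so we may take $D \subseteq P$.
  If $X \subseteq D$ is finite, then $X \ind_{F_{<\omega}} B_{<\omega}$ for
  all large enough finite $F \subseteq B$.
  Both $B^c$ and $F^c$ lie in $\bdd(B_{<\omega})$, so
  $X \ind_{F_{<\omega}F^c} B^c$.
  By \eqref{eq:Morley} and transitivity, $X \ind_{F^c} B^c$.
\end{proof}

\begin{thm}[Ben-Yaacov \cite{BY06}]
  \label{thm:main}
  For every supersimple Hausdorff cat $T$, the cat $T^\fP$ is supersimple.
\end{thm}
\begin{proof}
  Let $a$ be a finite tuple, $\varepsilon > 0$ and $B$ a set.
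  By local character there is $C \subseteq P$ with $a \ind_{BC} P$.
  Let $D$ be given by Lemma~\ref{lem:denseP}.
  Since $C \subseteq \dcl(D)$ and $D \subseteq P$, we have $a \ind_{BD} P$.

  By supersimplicity of $T$, there are $a'$ with $d(a,a') \leq \varepsilon$
  and finite sets $F \subseteq B$ and $X \subseteq D$ such that
  $a' \ind_{FX} BD$.
  By the choice of $D$, we may enlarge $F$ so that also
  \begin{equation}
    \label{eq:X}
    X \ind_{F^c} B^c.
  \end{equation}
  By Fact~\ref{fct:pairs}(ii) we may assume, without changing $\tp(a'/aBD)$,
  that $a'$ lies in $U$ and $a' \ind_{aBD} P$.
  Then $aa' \ind_{BD} P$, and transitivity gives
  \begin{equation}
    \label{eq:a}
    a' \ind_{FX} BP.
  \end{equation}

  We check the two conditions of Fact~\ref{fct:pairs}(iii) for $a'$.
  The first, $a' \ind_{FP} B$, is immediate from \eqref{eq:a}.
  For the second, \eqref{eq:a} gives $a' \ind_{FXF^c} P$, while
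  $F \ind_{XF^c} P$ holds by the definition of $F^c$.
  Hence $a'F \ind_{XF^c} P$, that is, $(a'F)^c \in \bdd(XF^c)$.
  Now \eqref{eq:X} yields $(a'F)^c \ind_{F^c} B^c$.

  Therefore $\tp^\fP(a'/B)$ does not divide over the finite set $F$.
  Since $d(a,a') \leq \varepsilon$, neither does $\tp^\fP(a^\varepsilon/B)$.
\end{proof}

\begin{cor}[\cite{BY06}]
  For every superstable Hausdorff cat $T$, the cat $T^\fP$ is superstable.
\end{cor}
\begin{proof}
  Superstability is the conjunction of stability and supersimplicity.
  The former passes to $T^\fP$ by \cite[Theorem~3.10]{BY04}, and the latter by
  Theorem~\ref{thm:main}.
\end{proof}

\appendix

\section{The stronger variant of supersimplicity}

We return to an arbitrary Hausdorff cat $T$.
A \emph{tolerance} for a possibly infinite tuple $b$ is a tuple $\delta$ in
$(0,\infty]$, of the same length as $b$, with only finitely many finite
entries.
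Inequalities involving tolerances are read coordinatewise.

Let $a$ be a finite tuple and $\varepsilon > 0$.
The relation $a^\varepsilon \ind_{b^\delta} b$ of \cite{BY06} unwinds as
follows: for every indiscernible sequence $(b_i : i < \omega)$ in $\tp(b)$
with $d(b_i,b_j) \leq \delta$ for all $i,j$, there are $a_i$ such that
$a_ib_i \equiv ab$ and $d(a_i,a_j) \leq \varepsilon$ for all $i,j$.
The original definition also asks that $(a_ib_i : i < \omega)$ be
indiscernible.
This can always be arranged by compactness and extraction of indiscernibles
\cite[Lemma~1.2]{BY03a}.

The proof below follows the construction in \cite{BY06}.
It is shorter because it needs neither local ranks nor convergence of the
sequence constructed.

\begin{thm}[Ben-Yaacov \cite{BY06}]
  The cat $T$ is supersimple if and only if, for every finite tuple $a$, every
  $\varepsilon > 0$ and every tuple $b$, some tolerance $\delta$ satisfies
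  $a^\varepsilon \ind_{b^\delta} b$.
\end{thm}
\begin{proof}
  Write $p = \tp(ab)$.
  Suppose that $a^\varepsilon \ind_{b^\delta} b$, and let $F$ be the finite
  part of $b$ on which $\delta$ is finite.
  Any $F$-indiscernible sequence $(b_i)$ in $\tp(b/F)$ satisfies
  $d(b_i,b_j) \leq \delta$.
  For the resulting $a_i$, the tuple $a_0$ realises
  $\bigcup_i \tp(a_i^\varepsilon/b_i)$.
  So $\tp(a^\varepsilon/b)$ does not divide over $F$.
  This proves sufficiency.

  Now let $T$ be supersimple, and suppose that no tolerance works for $a$,
  $\varepsilon$ and $b$.
  For a sequence $I = (b_i : i < \omega)$, let $\Sigma(I,\rho)$ be the partial
  type
  \[
    \bigwedge_{i,j<\omega}
    \bigl[\, p(x_i,y_i) \wedge d(y_i,b_i) \leq \rho
    \wedge d(x_i,x_j) \leq \varepsilon \,\bigr].
  \]
  Put $e_0 = b$ and $\delta_0 = \infty$, and suppose that we have realisations
  $e_0,\dots,e_n$ of $\tp(b)$ and a tolerance $\delta_n$.
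  As $\delta_n$ does not work, there is an indiscernible sequence $I_n$ in
  $\tp(b)$, with terms within $\delta_n$ of one another, such that
  $\Sigma(I_n,0)$ is inconsistent.
  By compactness, $\Sigma(I_n,2\delta_{n+1})$ is inconsistent for some
  tolerance $\delta_{n+1} \leq \delta_n/2$.
  These properties depend only on the type of $I_n$.
  Stretch $I_n$, conjugate it so that it contains $e_n$, and extract an
  $e_{\leq n}$-indiscernible sequence from it.
  We may thus assume that $I_n$ is $e_{\leq n}$-indiscernible and that its
  terms lie within $\delta_n$ of $e_n$.
  Let $e_{n+1}$ be its first term.

  For $n \leq m$ we have $d(e_n,e_m) \leq 2\delta_n$.
  So by compactness there is $a^*b^* \vDash p$ with
  $d(b^*,e_n) \leq 2\delta_n$ for all $n$.
  By Remark~\ref{rmk:SS}, some $a'$ within $\varepsilon/2$ of $a^*$ is
  finitely based on $e_{<\omega}$, whence $a' \ind_{e_{\leq n}} e_{n+1}$ for
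  some $n$.
  Conjugating $I_n = (b_i : i < \omega)$ over $e_{\leq n+1}$, we may assume
  that it is $a'$-indiscernible.
  Choose $a_i$ and $b_i'$ with $a_ib_i'b_i \equiv_{a'} a^*b^*e_{n+1}$.
  Then $(a_ib_i' : i < \omega)$ realises $\Sigma(I_n,2\delta_{n+1})$, a
  contradiction.
\end{proof}

\end{document}
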